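\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,booktabs,hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Hol}{\mathrm{Hol}}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\Kum}{\mathrm{Kum}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\Muk}{\widetilde{\Lambda}}
\DeclareMathOperator{\tr}{tr}

\title[Non-K\"ahler holonomy groups]{Classification of Non-K\"ahler Holonomy Groups of quotients of the known hyperk\"ahler manifolds}
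\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the holonomy groups of the closed non-K\"ahler Riemannian manifolds whose universal cover is an irreducible hyperk\"ahler manifold of known deformation type. The fundamental group is dihedral of order $4$, $6$ or $8$, subject to a congruence on the dimension, and every such case is realised by a quotient of a generalised Kummer variety. In particular, the tetrahedral, octahedral and icosahedral extensions of $\Sp(n)$ do not occur for these covers. The obstructions come from index theory, from Brill--Noether loci, and from the walls of the K\"ahler cone.
\end{abstract}
\maketitle

\section{Introduction}
Berger's list describes the holonomy groups of simply connected Riemannian manifolds. Without simple connectivity the holonomy group may be disconnected, and it is a classical problem to decide which groups then occur on closed manifolds (see \cite[Chapters 10 and 14]{Besse} for background). When the identity component is $\Sp(n)$, the candidates were worked out by McInnes \cite{McI91,McI99}. They are the groups $\Sp(n)\cdot\widetilde G$, where $\widetilde G\subset\Sp(1)$ is the preimage of a cyclic, dihedral, tetrahedral, octahedral or icosahedral group $G\subset\SO(3)$, subject to a divisibility condition on $n+1$. The group $G$ is the fundamental group of the manifold.

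For $n=1$ the problem was solved by Hitchin \cite{Hit74}: the manifold is a $K3$ surface, an Enriques surface, or a non-K\"ahler quotient of a $K3$ surface by $(\bZ/2\bZ)^2$. In higher dimension, cyclic groups correspond to K\"ahler metrics. These quotients are the Enriques manifolds of Oguiso--Schr\"oer \cite{OS11} and Boissi\`ere--Nieper-Wi\ss kirchen--Sarti \cite{BNWS11}, who constructed examples with $|G|=2,3,4$. Billi, Giovenzana, Giovenzana and Grossi showed that no Enriques manifold is covered by a manifold of $OG10$ type \cite{BGGG}. Much less is known about the noncyclic groups. We know of no published closed example with nonabelian $G$, and of no published result excluding the polyhedral groups for either infinite series of hyperk\"ahler manifolds.

In this paper we settle the noncyclic case, in every dimension, for all the known deformation types. We say that an irreducible hyperk\"ahler manifold is of \emph{known type} if it is of $K3^{[n]}$, $\Kum_n$, $OG6$ or $OG10$ type. We write $D_r$ for the dihedral group of order $2r$, and $Q_{4r}\subset\Sp(1)$ for the binary dihedral group of order $4r$.

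\begin{theorem}\label{main}
Let $M$ be a closed Riemannian manifold of dimension $4n$ with restricted holonomy group $\Sp(n)$, whose universal cover $X$ is of known type. If the metric of $M$ is not K\"ahler, then one of the cases (1)--(3) below holds.
\begin{center}
\upshape\renewcommand\arraystretch{1.3}
\begin{tabular}{llll}
\toprule
 & $\pi_1(M)$ & $\Hol(M)$ & Condition on $n$\\
\midrule
(1) & $D_2\cong(\bZ/2\bZ)^2$ & $\Sp(n)\cdot Q_8$ & $n\equiv1\bmod2$\\
(2) & $D_3\cong\mathfrak S_3$ & $\Sp(n)\cdot Q_{12}$ & $n\equiv5\bmod6$\\
(3) & $D_4$ & $\Sp(n)\cdot Q_{16}$ & $n\equiv3\bmod4$\\
\bottomrule
\end{tabular}
\end{center}
Conversely, each case occurs for every $n$ satisfying its condition, with $X$ a generalised Kummer variety.

Moreover, in case (2) the cover $X$ is necessarily of $\Kum_n$ type. Whenever $X$ is of $\Kum_n$ type with $n>1$, we have $b_2(M)=0$.
\end{theorem}

The restriction to known types is essential to our proof of nonexistence. Engel and Marquand have recently outlined an argument that every irreducible hyperk\"ahler manifold with $b_2\geq5$ is of known type \cite{EM26}. They do not present it as a complete proof, and we do not use it. If it is confirmed, the hypothesis on $X$ can be replaced by $b_2(X)\geq5$.

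The proof of Theorem \ref{main} has three parts (Theorems \ref{thm: K3}, \ref{thm: Kum} and \ref{thm: existence}). First, in Theorem \ref{thm: K3}, we treat covers that are not of Kummer type. An index computation reduces the problem to excluding elements of order $3$ in $K3^{[n]}$ type. For such an element we find an invariant line bundle, or an invariant Brill--Noether locus, whose holomorphic Euler characteristic is prime to $3$.

Second, in Theorem \ref{thm: Kum}, we treat covers of Kummer type. Here we use that a noncyclic group fixes no nonzero parallel $2$-form. Its invariant classes are therefore orthogonal to a K\"ahler class, and cannot define a wall of the K\"ahler cone. Together with a trace formula, this excludes the polyhedral groups and determines the representation on $H^2(X,\bR)$. Testing a negative definite sublattice against wall classes is a standard technique for symplectic actions, where it is applied to the coinvariant lattice (see \cite{Mon16b,MM}).

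Third, in Theorem \ref{thm: existence}, we construct the examples. We combine the bielliptic construction of Enriques manifolds in \cite{OS11,BNWS11} with a real structure, chosen so that no element of the resulting dihedral group other than the identity has a fixed point.

\subsection*{Outline}
Section \ref{sec: prelims} contains the background material and the trace formula. Section \ref{sec: K3} deals with covers of $K3^{[n]}$, $OG6$ and $OG10$ type, and Section \ref{sec: Kum} with covers of Kummer type. In Section \ref{sec: geo} we realise cases (1)--(3) and finish the proof of Theorem \ref{main}.

\subsection*{Notations}
We put $N:=n+1$. Manifolds are connected. For a lattice $L$ we write $A_L=L^*/L$ for its discriminant group, $L(k)$ for $L$ with its form multiplied by $k$, and $L^H$ for the sublattice fixed by a group or an isometry $H$. The hyperbolic plane is $U$, and $\Phi_r$ is the $r$th cyclotomic polynomial. We write $D_r=\langle g,\tau\rangle$ with $g$ of order $r$, and call the elements $g^k\tau$ \emph{flips}. We denote by $W$ the standard real $2$-dimensional representation of $D_r$, and put $\sgn:=\det W$.

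\section{Preliminaries}\label{sec: prelims}
In Section \ref{subsec: hol} we translate the holonomy problem into a problem about free actions. In Section \ref{subsec: Mukai} we recall the Mukai lattice, the Torelli theorem and the walls in Kummer type. In Section \ref{subsec: free} we prove two general facts about automorphisms without fixed points.

\subsection{Holonomy and free actions}\label{subsec: hol}
Let $M$ be a closed Riemannian $4n$-manifold with restricted holonomy group $\Sp(n)$. It is Ricci-flat and locally irreducible, so its universal cover $X$ is compact by the Cheeger--Gromoll theorem. The finite group $G:=\pi_1(M)$ acts freely on $X$ by isometries.

The parallel endomorphisms of $TX$ form an algebra isomorphic to $\bH$. Each imaginary unit $I\in\bH$ makes $X$ an irreducible holomorphic symplectic manifold, whose deformation type does not depend on $I$. We equip $\Lambda:=H^2(X,\bZ)$ with the Beauville--Bogomolov--Fujiki form. The classes of the parallel $2$-forms span a maximal positive definite subspace
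\[\Pi=\langle\omega_I,\operatorname{Re}\sigma,\operatorname{Im}\sigma\rangle\subset\Lambda\otimes\bR,\]
where $\omega_I$ is the K\"ahler form and $\sigma$ is the holomorphic $2$-form for $I$. The action of $G$ on $\bH$ gives a homomorphism $\rho\colon G\to\SO(\Pi)=\SO(3)$. The following is well known \cite{McI91,OS11}.

\begin{proposition}\label{prop: hol}
The homomorphism $\rho$ is injective, and the order of every element of $G$ divides $N$. We have $\Hol(M)=\Sp(n)\cdot\widetilde G$, where $\widetilde G\subset\Sp(1)$ is the preimage of $\rho(G)$. The metric of $M$ is K\"ahler if and only if $G$ is cyclic.
\end{proposition}
\begin{proof}
Let $g\neq1$, and let $I$ lie on an axis of $\rho(g)$. Then $g$ is $I$-holomorphic, and $g^*\bar\sigma=\zeta\bar\sigma$ for a root of unity $\zeta$ of the same order as $\rho(g)$. The holomorphic Lefschetz formula gives $1+\zeta+\dots+\zeta^n=0$. Hence $\zeta\neq1$ and $\zeta^N=1$.

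The group $\Hol(M)$ lies in the normaliser $\Sp(n)\cdot\Sp(1)$ of $\Sp(n)$, and its image in $\SO(3)$ is the monodromy $\rho(G)$ of the parallel $2$-forms. Finally, the metric is K\"ahler exactly when $G$ fixes a nonzero vector of $\Pi$, that is, when $G$ is cyclic.
\end{proof}

From now on \textbf{we assume that $G$ is not cyclic}. Thus $G$ is one of $D_r$ with $r\geq2$, $\mathfrak A_4$, $\mathfrak S_4$, $\mathfrak A_5$. It contains an involution, so $N$ is even and $n$ is odd.

When we consider a single element $g\neq1$, we give $X$ a complex structure on the axis of $g$, and we call the number $\zeta$ above the \emph{multiplier} of $g$. If $g$ has order $r$, then $\Phi_1\Phi_r$ divides its characteristic polynomial on $\Lambda$.

\begin{lemma}\label{lem: index}
The order of $G$ divides both $2N$ and $\chi(X,\Omega^1_X)$.
\end{lemma}
\begin{proof}
For each group in the list, the order divides twice the exponent. This gives the first claim.

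For the second we use a twisted Dirac operator, as in \cite{Sal82}. Let $E$ be the standard representation of $\Sp(n)$, and let $S^\pm$ be the half-spin representations, pulled back along $\Sp(n)\times\Sp(1)\to\mathrm{Spin}(4n)$. The path $x\mapsto e^{it}xe^{-it}$, $0\leq t\leq\pi$, rotates $n$ real planes of $\bH^n$ through a full turn. So $(-1,-1)$ acts on $S^\pm$ by $(-1)^n=-1$. It also acts on $E$ by $-1$. Therefore $S^\pm\otimes E$ are representations of $\Sp(n)\cdot\Sp(1)$, and they define a twisted Dirac operator on $M$. Its pullback to $X$ is the Dirac operator twisted by $T_X\cong\Omega^1_X$, which has index $\pm\chi(X,\Omega_X^1)$. The index is multiplicative in finite coverings.
\end{proof}

\subsection{The Mukai lattice}\label{subsec: Mukai}
Let $X$ be of $K3^{[n]}$ or $\Kum_n$ type, with $n\geq3$. By parallel transport from a Hilbert scheme or a generalised Kummer variety, one obtains an even unimodular lattice $\Muk$ and a primitive vector $v\in\Muk$ with $\Lambda=v^\perp$ \cite{Mar11,Wie18}. The pair $(\Muk,v)$ is canonical up to the sign of $v$. Its invariants are
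\[
\begin{array}{lll}
K3^{[n]}\text{ type:}& \text{signature }(4,20),& v^2=2n-2;\\
\Kum_n\text{ type:}& \text{signature }(4,4),& v^2=2N.
\end{array}
\]
For the generalised Kummer variety $K_n(A)$ of a complex torus $A$, we have $\Muk=H^{\mathrm{ev}}(A,\bZ)$ and $v=(1,0,-N)$. We extend the Hodge structure to $\Muk$ by declaring $v$ to be a Hodge class.

\begin{theorem}\label{thm: facts}
With this notation, the following hold.
\begin{enumerate}
\item \textup{\cite{Mar11,Mar23,Mon16a}} Monodromy operators act on $A_\Lambda$ by $\pm1$. In $\Kum_n$ type, an isometry of $\Lambda$ is a monodromy operator if and only if it preserves the orientation of positive $3$-spaces and acts on $A_\Lambda$ as multiplication by its determinant.
\item \textup{\cite[Theorem 1.3]{Mar11}} Two such manifolds are bimeromorphic if there is a parallel transport operator between them which is a Hodge isometry.
\item \textup{\cite{Yos16,Mon15}, \cite[Theorem 2.9]{KLM19}} In $\Kum_n$ type, let $u\in\Muk$ be a Hodge class with
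\begin{equation}\label{eq: wall}
0\leq u^2<(u,v)\leq\tfrac12(v^2+u^2).
\end{equation}
Then no K\"ahler class is orthogonal to $u$.
\end{enumerate}
\end{theorem}

An isometry of $\Lambda$ which acts on $A_\Lambda$ by $\pm1$ extends to $\Muk$ by $v\mapsto\pm v$. Each element of $G$ is an automorphism for some complex structure, and hence a monodromy operator for it. So $G$ acts on $\Muk$, and
\begin{equation}\label{eq: det}
g(v)=\det(g|_\Lambda)\,v\qquad\text{for all $g\in G$, in $\Kum_n$ type.}
\end{equation}

\begin{remark}\label{rem: disc}
Let $H\subset G$. Since $\Muk$ is unimodular, the dual of $\Muk^H$ is the image of $\Muk$ under the orthogonal projection $\frac1{|H|}\sum_{h\in H}h$. Hence $|H|$ annihilates the discriminant group of $\Muk^H$.
\end{remark}

\subsection{Automorphisms without fixed points}\label{subsec: free}
We keep the assumptions of Section \ref{subsec: Mukai}. We write $\tr_k(g)$ for the trace of $g$ on $H^k(X,\bQ)$.

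\begin{proposition}\label{prop: trace}
Let $g\in G\setminus\{1\}$ have order $r$ and multiplier $\zeta$.
\begin{enumerate}
\item If $r=2$, then $\tr_2(g)\in\{-1,-3\}$.
\item If $r\notin\{2,4,6\}$, then $\tr_3(g)=\tr_2(g)+1$.
\item On $H^3(X,\bC)$, the multiplicity of the eigenvalue $1$ is at most twice that of $\zeta$.
\end{enumerate}
\end{proposition}
\begin{proof}
Put $[m]:=1+y^2+\dots+y^{2m-2}$. In the formulas of G\"ottsche and Soergel \cite{GS93}, only the partitions $(1,\dots,1)$ and $(2,1,\dots,1)$ contribute to $\sum_qh^{1,q}y^q$. In the two deformation types they give respectively
\[20y[n]+y(1+y^2)[n-1],\qquad 2(1+y)^2[n]+y(1+y)^2[n-1]-2[n+1].\]
Both can be rewritten as
\begin{equation}\label{eq: hodge}
\sum_qh^{1,q}y^q=h^{1,1}y[n]+h^{1,2}y^2[n-1]+y^3[n-2],
\end{equation}
with $(h^{1,1},h^{1,2})=(21,0)$ and $(5,4)$ respectively.

For $q\leq n$, multiplication by $\bar\sigma^{n-q}$ is an isomorphism $H^{1,q}\to H^{1,2n-q}$. So $H^{1,*}$ has a $g$-invariant Lefschetz decomposition with respect to $\bar\sigma$. By \eqref{eq: hodge}, its primitive parts are $H^{1,1}$, $H^{1,2}$ and a line in $H^{1,3}$. The primitive part in degree $q$ carries the nondegenerate pairing
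\[(a,b)\longmapsto\int_Xab\,\sigma^{n-1}\bar\sigma^{n-q},\]
which $g$ multiplies by $\zeta^{q-1}$.

For $q=3$, this shows that $g$ acts on the line by $\varepsilon\zeta$ with $\varepsilon=\pm1$. For $q=2$, it shows that the eigenvalues on $H^{1,2}$ are permuted by $\lambda\mapsto\zeta/\lambda$. As $H^3=H^{1,2}\oplus\overline{H^{1,2}}$, this proves (3). It also gives $\tr_3(g)=(1+\zeta^{-1})\tr(g|H^{1,2})$.

Since $g$ has no fixed point, the holomorphic Lefschetz formula for $\Omega^1_X$ reads
\[\tr(g|H^{1,1})\sum_{i=0}^{n-1}\zeta^i-\tr(g|H^{1,2})\sum_{i=0}^{n-2}\zeta^i+\varepsilon\zeta\sum_{i=0}^{n-3}\zeta^i=0.\]
The three sums equal $-\zeta^{-1}$ times $1$, $1+\zeta^{-1}$ and $1+\zeta^{-1}+\zeta^{-2}$ respectively. With $t:=\zeta+\zeta^{-1}$ we obtain
\[\tr_3(g)=\tr_2(g)-t+\varepsilon(1+t).\]
If $r=2$, then $\tr_3(g)=0$ and $t=-2$, which gives (1). If $r=3$, then $t=-1$. In the other cases of (2), the number $t$ is irrational while the traces are integers, so $\varepsilon=1$.
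\end{proof}

\begin{lemma}\label{lem: deform}
Let $g\in G$ have order $r\geq3$ and characteristic polynomial $\Phi_r^a\Phi_1^d$ on $\Lambda$. After a small deformation of the pair $(X,g)$, the manifold $X$ is projective and $\NS(X)=\Lambda^g$. On every projective irreducible holomorphic symplectic manifold birational to this deformation, $g$ induces an automorphism without fixed points which acts trivially on the N\'eron--Severi group.
\end{lemma}
\begin{proof}
Let $V\subset\Lambda\otimes\bC$ be the eigenspace containing $\sigma$. It is isotropic because $r\geq3$. By the local Torelli theorem, the periods of the small deformations of $(X,g)$ fill an open subset of $\bP(V)$. Having no fixed point is an open condition.

A rational class orthogonal to a very general point of $V$ is orthogonal to $V$ and its Galois conjugates, so it is invariant. Thus $\NS(X)=\Lambda^g$ for a very general deformation. This lattice contains a class of positive square, so $X$ is projective.

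On another model, $g$ is an isomorphism in codimension one which fixes an ample class, and is therefore biregular. For a finite cyclic group acting on smooth projective varieties, the existence of a fixed point is an equivariant birational invariant \cite[Proposition A.2]{RY00}.
\end{proof}

\section{Covers of \texorpdfstring{$K3^{[n]}$}{K3[n]} and O'Grady type}\label{sec: K3}
In this section we prove the following:

\begin{theorem}\label{thm: K3}
If $X$ is of $K3^{[n]}$ or $OG6$ type, then $G\cong D_2$ or $D_4$. The manifold $X$ is not of $OG10$ type.
\end{theorem}

Lemma \ref{lem: index} reduces this to excluding elements of order $3$ in $K3^{[n]}$ type. In Section \ref{subsec: root} we show that such an element fixes a $(-2)$-vector $s\in\Muk$ with $(s,v)\in\{0,1\}$. In Section \ref{subsec: BN} we attach a subvariety to $s$ when $(s,v)=1$. In Section \ref{subsec: proof K3} we derive a contradiction in both cases.

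\subsection{An invariant spherical class}\label{subsec: root}

\begin{lemma}\label{lem: root}
Let $X$ be of $K3^{[n]}$ type and let $g\in G$ have order $3$. Then $P:=\Muk^g$ has signature $(2,6)$, and it contains $v$. It also contains a vector $s$ with $s^2=-2$ such that either
\begin{enumerate}
\item $(s,v)=0$; or
\item $(s,v)=1$ and $\bZ v+\bZ s$ is primitive in $P$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $6\mid N$, so $n\geq5$ and $c:=v^2=2N-4\equiv2\bmod3$. Since $H^3(X,\bQ)=0$, Proposition \ref{prop: trace} gives $\tr_2(g)=-1$. As $\Lambda$ has rank $23$, the lattice $\Lambda^g$ has signature $(1,6)$. An element of odd order fixes $v$, so $P$ has signature $(2,6)$.

By Remark \ref{rem: disc} we have $A_P\cong(\bZ/3\bZ)^a$ for some $a$, and $\det P=3^a$. An even lattice of rank $8$ and odd determinant has determinant $1$ modulo $4$. Hence $a$ is even, and the form on $P/3P$ has even rank. Since $c$ is prime to $3$, the form on $\Lambda^g/3\Lambda^g$ has odd rank, so it represents $1$ or $2$.

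Choose $j=0$ if it represents $1$, and $j=1$ otherwise. Then it represents $-2-j^2/c$ modulo $3$. By Hensel's lemma there is $y\in\Lambda^g\otimes\bZ_3$ with $y^2=-2-j^2/c$. Put $s_3:=jv/c+y$.

For a prime $p\neq3$, the lattice $P\otimes\bZ_p$ is even unimodular of rank $8$. By Eichler's criterion it contains orthogonal hyperbolic planes $\langle e,f\rangle$ and $\langle e',f'\rangle$ with $v=e+(n-1)f$. Put $s_p:=jf+e'-f'$. Then $v$ and $s_p$ are independent modulo $p$.

For every $p$ we now have $s_p^2=-2$ and $(s_p,v)=j$. So $cs_p-jv\in\Lambda^g\otimes\bZ_p$ has square $-2c^2-j^2c$. The lattice $\Lambda^g$ is indefinite of rank at least $4$. By strong approximation \cite[Chapter 9, Theorem 1.5]{Cas78}, it contains a vector $D$ of the same square which is arbitrarily close to $cs_p-jv$ at all primes dividing $c(2c+1)$.

Then $s:=(D+jv)/c$ lies in $P$, with $s^2=-2$ and $(s,v)=j$. If $j=1$, the lattice $\bZ v+\bZ s$ has determinant $-(2c+1)$, which is prime to $3$. The vectors $v$ and $s$ are independent modulo every prime dividing this determinant, so the lattice is primitive.
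\end{proof}

\subsection{A Brill--Noether locus}\label{subsec: BN}
Let $X$ be projective of $K3^{[n]}$ type, and let $P\subset\Muk$ be the lattice of Hodge classes. Suppose that $P$ contains a nonzero isotropic vector. Then $\Muk$ is the Mukai lattice of a twisted projective $K3$ surface $(S,\alpha)$, and $X$ is birational to the moduli space $\calM_\varsigma(v)$ of stable objects on $(S,\alpha)$ for every generic stability condition $\varsigma$ in the distinguished component; see \cite[\S4.1]{Huy17}, \cite{CKKM19} and \cite{BM14b}. We use the following results of \cite{BM14a} and \cite[\S2]{BM14b}.

\begin{enumerate}
\item[(a)] Let $\xi,\eta\in P\otimes\bR$ span a positive plane which is orthogonal to no $(-2)$-vector of $P$. After possibly changing the sign of $\xi$, the map $(\xi,-)+i(\eta,-)$ is the central charge of a stability condition in the distinguished component.
\item[(b)] The walls for each class are locally finite. If $w\in P$ is primitive with $w^2\geq-2$ and $\varsigma$ is generic, then $\calM_\varsigma(w)$ is nonempty, smooth and projective of dimension $w^2+2$. It is of $K3^{[w^2/2+1]}$ type if $w^2>0$.
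\item[(c)] Suppose that all objects of $\calM_\varsigma(w)$ are $\varsigma_0$-semistable. Then there is a real divisor class $\ell$ which has degree zero on an irreducible curve exactly when the general objects on that curve have the same Jordan--H\"older factors for $\varsigma_0$.
\end{enumerate}

The next proposition is an instance of the wall-crossing analysis of Bayer and Macr\`i \cite{BM14b}. We give the argument because we need the precise birational type of the locus.

\begin{proposition}\label{prop: BN}
In this situation let $n\geq5$. Suppose that $s\in P$ satisfies $s^2=-2$ and $(s,v)=1$, and that $\mathcal H:=\bZ v+\bZ s$ is primitive. Then there are a birational model $\calM_\varsigma(v)$ of $X$ and an irreducible subvariety $Z\subset\calM_\varsigma(v)$ with the following properties.
\begin{enumerate}
\item Every automorphism acting trivially on the N\'eron--Severi group preserves $Z$.
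\item Every resolution $\widetilde Z$ of $Z$ has $\chi(\calO_{\widetilde Z})=n-1$.
\end{enumerate}
\end{proposition}
\begin{proof}
The lattice $\mathcal H$ has signature $(1,1)$. The orthogonal complement of $v$ in $\mathcal H$ is generated by $v-v^2s$, which is not a $(-2)$-vector. Choose a very general $\xi\in P\otimes\bR$ orthogonal to $\mathcal H$ with $\xi^2>0$. By (a), we may assume that $(\xi,-)+i(v,-)$ is the central charge of a stability condition $\varsigma_0$. The class $x$ of a $\varsigma_0$-stable object of phase $\frac12$ then satisfies $x\in\mathcal H$, $(x,v)>0$ and $x^2\geq-2$.

We determine these classes when $(x,v)\leq v^2$. Write $x=av+bs$, so that
\[0<av^2+b\leq v^2,\qquad a^2v^2+2ab-2b^2\geq-2.\]
If $a<0$, then $b>|a|v^2$. If $a\geq2$, then $b\leq-(a-1)v^2$. In either case $a^2v^2+2ab\leq0$ and $|b|>1$, which is impossible. If $a=0$, then $b=1$. Hence $x=s$, or $x=v-ks$ with $k\geq0$.

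Choose a generic $\varsigma$ very close to $\varsigma_0$ for which $s$ has smaller phase than $v$. The $\varsigma$-stable objects of classes $s$, $v-s$ and $v$ are then $\varsigma_0$-semistable. The object $T$ of class $s$ is $\varsigma_0$-stable, because $(s,v)=1$. It is the only $\varsigma_0$-stable object of its class and phase, and $\operatorname{Ext}^1(T,T)=0$.

Let $\mathcal E\in\calM_\varsigma(v-js)$ with $j\in\{0,1\}$. Its Jordan--H\"older factors for $\varsigma_0$ are one object $F$ of class $v-ks$, for some $k\geq j$, and $k-j$ copies of $T$. By $\varsigma$-stability we have $\operatorname{Hom}(\mathcal E,T)=0$. So there is an exact sequence
\[0\longrightarrow T^{\oplus(k-j)}\longrightarrow\mathcal E\longrightarrow F\longrightarrow0,\]
given by a $(k-j)$-dimensional subspace of $\operatorname{Ext}^1(F,T)$. This space has dimension $(v-ks,s)=2k+1$, and $F$ moves in a family of dimension $2n-2k(k+1)$. The objects $\mathcal E$ with a given $k$ therefore form a set of dimension at most
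\begin{equation}\label{eq: dim}
2n-k(k+1)-j(j+1).
\end{equation}

Take $j=1$. By \eqref{eq: dim}, the $\varsigma_0$-stable objects form a dense open subset of $\calM_\varsigma(v-s)$, which is of $K3^{[n-2]}$ type. A nonsplit extension of such an object by $T$ is $\varsigma$-stable, since $T$ is its only nonzero proper subobject of $\varsigma_0$-phase $\frac12$. These extensions form a $\bP^2$-bundle over the open subset, and this bundle maps injectively to $\calM_\varsigma(v)$. Let $Z$ be the closure of its image. A resolution $\widetilde Z$ has the same spaces of holomorphic forms as $\calM_\varsigma(v-s)$, which gives (2).

Finally, let $B\subset\calM_\varsigma(v)$ be the closure of the union of the irreducible curves of $\ell$-degree zero. By (c), it contains $Z$, and it lies in the closure of the strictly $\varsigma_0$-semistable locus. By \eqref{eq: dim} with $j=0$, the variety $Z$ is the only component of $B$ of dimension at least $2n-2$. An automorphism fixing $\ell$ preserves $B$, and hence $Z$.
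\end{proof}

\subsection{Proof of Theorem \ref{thm: K3}}\label{subsec: proof K3}

\begin{proof}[Proof of Theorem \ref{thm: K3}]
If $n=1$ or $3$, then $|G|$ divides $8$ by Lemma \ref{lem: index}, so $G\cong D_2$ or $D_4$. This includes $OG6$ type.

In $OG10$ type the nonzero numbers $h^{1,q}$ are $22,22,23,22,22$, for $q=1,3,5,7,9$ \cite{dCRS21}. So $\chi(\Omega_X^1)=-111$ is odd, contradicting Lemma \ref{lem: index}. This case also follows from \cite{BGGG}.

Let $X$ be of $K3^{[n]}$ type with $n\geq5$. By \eqref{eq: hodge} we have $\chi(\Omega^1_X)=24-22N$, so $|G|$ divides $24$ by Lemma \ref{lem: index}. It remains to exclude an element $g$ of order $3$. Take $P$ and $s$ as in Lemma \ref{lem: root}, and deform $(X,g)$ as in Lemma \ref{lem: deform}. Then $P$ is the lattice of Hodge classes of $\Muk$.

\textbf{Case 1:} $(s,v)=0$. Then $s=c_1(L)$ for a $g$-invariant line bundle $L$. Since $\langle g\rangle$ is cyclic, $L$ can be linearised, and it descends to $X/\langle g\rangle$. So $3$ divides $\chi(L)$. But the Riemann--Roch formula of \cite{EGL01} gives
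\[\chi(L)=\binom{s^2/2+n+1}{n}=1.\]

\textbf{Case 2:} $(s,v)=1$. The lattice $P$ is indefinite of rank $8$, so it represents zero and Proposition \ref{prop: BN} applies. By Lemma \ref{lem: deform}, $g$ acts on $\calM_\varsigma(v)$ without fixed points and preserves $Z$. It then acts freely on an equivariant resolution $\widetilde Z$. So $3$ divides $\chi(\calO_{\widetilde Z})=N-2$, contradicting $3\mid N$.
\end{proof}

\section{Covers of Kummer type}\label{sec: Kum}
Throughout this section $X$ is of $\Kum_n$ type with $n\geq3$. Thus $\Lambda$ has rank $7$, and $b_3(X)=8$. Determinants and characteristic polynomials refer to the action on $\Lambda$ unless we say otherwise. We prove the following:

\begin{theorem}\label{thm: Kum}
We have $G\cong D_r$ with $r\in\{2,3,4\}$. For a suitable such isomorphism,
\[H^2(X,\bR)\cong W^{\oplus2}\oplus\sgn^{\oplus3}.\]
In particular, $b_2(X/G)=0$.
\end{theorem}

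In Section \ref{subsec: small} we use the walls of the K\"ahler cone to determine the action of the subgroups $D_p$ with $p$ prime. This leaves $D_6$ and $D_8$ to be excluded. The trace formula rules out $D_8$, but $D_6$ needs the geometric argument of Section \ref{subsec: six}. We assemble the proof in Section \ref{subsec: proof Kum}.

\subsection{Small dihedral subgroups}\label{subsec: small}
By Proposition \ref{prop: trace}(1), every involution $\tau\in G$ satisfies
\begin{equation}\label{eq: inv}
(\tr_2(\tau),\det\tau)=(-1,1)\quad\text{or}\quad(-3,-1).
\end{equation}

\begin{lemma}\label{lem: wall}
Let $H\subset G$ be isomorphic to $D_2$ or $D_3$. If the determinant is trivial on $H$, then $\Lambda^H$ does not have rank $1$.
\end{lemma}
\begin{proof}
Suppose that it does. By \eqref{eq: det}, the lattice $L:=\Muk^H$ has rank $2$ and contains $v$. Since $H$ fixes no nonzero vector of $\Pi$, the lattice $L$ is orthogonal to $\Pi$. So $L$ has signature $(1,1)$, and it consists of Hodge classes orthogonal to a K\"ahler class. By Theorem \ref{thm: facts}(3), it suffices to find $u\in L$ satisfying \eqref{eq: wall}.

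Put $k:=|H|$ and $d:=|\det L|$. By Remark \ref{rem: disc}, $d$ divides $k^2$.

Suppose first that $d<4N$. Complete $v$ to a basis $v,u$ of $L$ such that $m:=(u,v)$ satisfies $0\leq m\leq N$. Then $2Nu^2=m^2-d>-4N$. As $u^2$ is even, we get $u^2\geq0$, and hence $m>0$. Moreover $u^2<m^2/2N<m\leq N$. So \eqref{eq: wall} holds.

Suppose now that $d\geq4N$. We have $N\geq4$, and $6\mid N$ if $k=6$. This forces $N=k$ and $d=k^2$. Then $L=L_0(k)$ with $L_0$ unimodular, and $v$ has square $2$ in $L_0$. The form $x^2-y^2$ does not represent $2$, so $L_0\cong U$ and $v=e+f$ for a standard basis $e,f$. The vector $u=e$ satisfies \eqref{eq: wall}.
\end{proof}

\begin{proposition}\label{prop: Klein}
The determinant is nontrivial on every subgroup $H\cong D_2$ of $G$. Consequently $G$ is dihedral.
\end{proposition}
\begin{proof}
Otherwise the three involutions of $H$ have trace $-1$ by \eqref{eq: inv}. Then $\Lambda^H$ has rank $(7-3)/4=1$, contradicting Lemma \ref{lem: wall}. Each of $\mathfrak A_4$, $\mathfrak S_4$ and $\mathfrak A_5$ contains a copy of $D_2$ in its commutator subgroup, so these groups do not occur.
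\end{proof}

\begin{proposition}\label{prop: odd}
Let $\langle g,\tau\rangle\subset G$ be isomorphic to $D_p$, with $p$ an odd prime. Then $p=3$, the characteristic polynomial of $g$ is $\Phi_3^2\Phi_1^3$, and $\tau$ acts on $\Lambda^g$ by $-1$.
\end{proposition}
\begin{proof}
The characteristic polynomial of $g$ is $\Phi_p^a\Phi_1^d$, where $d=7-(p-1)a$ is odd. The flip $\tau$ exchanges the nonreal eigenspaces of $g$ in pairs, so $\tr_2(\tau)$ is its trace on $\Lambda^g$.

Suppose that $d=1$. Then $\Lambda^g\otimes\bR$ is the axis of $g$ in $\Pi$, which $\tau$ reverses. So $\tr_2(\tau)=-1$, and $\tau(v)=v$ by \eqref{eq: inv} and \eqref{eq: det}. On the rank $2$ lattice $P:=\Muk^g$, the isometry $-\tau$ is therefore the reflection
\[x\longmapsto x-\frac{(x,v)}{N}\,v.\]
Since $v$ is primitive, $v/N$ lies in $P^*$ and has order $N$ in $A_P$. By Remark \ref{rem: disc}, $N$ divides $p$. This is impossible because $N$ is even.

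Hence $d\geq3$. By Proposition \ref{prop: trace}(2) we have $\tr_3(g)=8-pa$, so the characteristic polynomial of $g$ on $H^3(X,\bQ)$ is $\Phi_p^a\Phi_1^{d+1}$. Proposition \ref{prop: trace}(3) gives $d+1\leq2a$. Thus $a\geq2$ and $(p-1)a\leq4$, which forces $(p,a,d)=(3,2,3)$.

If $\tr_2(\tau)=-1$, then the determinant is trivial on $\langle g,\tau\rangle$, and the invariant sublattice of $\Lambda$ has rank $1$. This contradicts Lemma \ref{lem: wall}. So $\tr_2(\tau)=-3$, that is, $\tau$ acts on $\Lambda^g$ by $-1$.
\end{proof}

\subsection{Rotations of order six}\label{subsec: six}

\begin{proposition}\label{prop: six}
No element $g\in G$ of order $6$ has characteristic polynomial $\Phi_6^2\Phi_1^3$.
\end{proposition}
\begin{proof}
Suppose that $g$ is such an element. It fixes $v$. Since $\Phi_6(1)=1$, the endomorphism $\Phi_6(g)$ of $\Muk$ is the orthogonal projection onto $P:=\Muk^g$. So $P$ is even unimodular of signature $(2,2)$. By Eichler's criterion, $P=U_1\oplus U_2$ with $U_i\cong U$ and $v=e+Nf$ for a standard basis $e,f$ of $U_1$. We deform $(X,g)$ as in Lemma \ref{lem: deform}.

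We first show that $X$ is birational to a generalised Kummer variety. By the surjectivity of the period map for tori \cite{Shi78}, the Hodge structure $U_1^\perp\cong U^3$ is $H^2(A,\bZ)$ for a complex torus $A$. This torus is an abelian surface, since $U_2\subset\NS(A)$. We obtain a Hodge isometry $\Muk\to H^{\mathrm{ev}}(A,\bZ)$ sending $v$ to $(1,0,-N)$. It restricts to a Hodge isometry
\[\psi\colon\Lambda\longrightarrow H^2(K_n(A),\bZ).\]
Let $\varphi$ be a parallel transport operator between the same lattices. Both maps extend to the Mukai lattices, so $\varphi^{-1}\psi$ acts on $A_\Lambda$ by $\pm1$.

After replacing $\psi$ by $-\psi$ if necessary, $\varphi^{-1}\psi$ preserves the orientation. The reflection in a $(-2)$-vector of $U_2$ is a Hodge isometry of determinant $-1$, which preserves the orientation and acts trivially on $A_\Lambda$. After composing $\psi$ with it if necessary, $\varphi^{-1}\psi$ is a monodromy operator by Theorem \ref{thm: facts}(1). By Theorem \ref{thm: facts}(2), $X$ is birational to $K_n(A)$.

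By Lemma \ref{lem: deform}, $g$ becomes an automorphism of $K_n(A)$ without fixed points. It fixes the class of the Hilbert--Chow divisor. This divisor is rigid, so $g$ preserves it. By \cite[\S3]{BNWS11}, an automorphism of $K_n(A)$ preserving this divisor is induced by a map
\[\gamma(z)=h(z)+a,\qquad h\in\operatorname{Aut}(A,0),\quad Na=0.\]
Here $h$ acts on the holomorphic $2$-form by a primitive sixth root of unity $\lambda$. We reach a contradiction by finding a $\gamma$-invariant subscheme of $A$ of length $N$ and sum $0$.

\textbf{Case 1:} $1$ is not an eigenvalue of the differential of $h$. Then $1-h$ is an isogeny, so $\gamma$ has a fixed point $z$. The point $z':=(1-N)z$ is also fixed, since $\gamma(z')=z'+Na$. The cycle $(N-1)[z]+[z']$ has sum $0$. We lift it to an invariant subscheme by taking curvilinear subschemes along an eigenline of $h$, in linear coordinates at $z$ and $z'$.

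\textbf{Case 2:} the eigenvalues are $1$ and $\lambda$. As $\lambda-\lambda^2=1$, the endomorphism $h-h^2$ is idempotent. So $A=E\times F$ is a product of elliptic curves, and $\gamma(x,y)=(x+a_1,\lambda y+a_2)$. Since $1-\lambda$ is an automorphism of $F$, the point $y_0:=(1-\lambda)^{-1}a_2$ satisfies $Ny_0=0$. For each $x\in E$, the divisor $\sum_{i=0}^{N-1}[x+ia_1]$ on the curve $E\times\{y_0\}$ is an invariant subscheme of length $N$. Its sum is $0$ for a suitable $x$.
\end{proof}

\subsection{Proof of Theorem \ref{thm: Kum}}\label{subsec: proof Kum}

\begin{proof}[Proof of Theorem \ref{thm: Kum}]
By Proposition \ref{prop: Klein} we have $G\cong D_r$. By Proposition \ref{prop: odd}, no prime greater than $3$ divides $r$. An element of order $9$ would have characteristic polynomial $\Phi_9\Phi_1$, and its cube would contradict the same proposition. So if $r>4$, then $G$ contains $D_6$ or $D_8$.

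Suppose that $\langle g,\tau\rangle\cong D_6$. Each flip generates a copy of $D_3$ together with $g^2$. By Proposition \ref{prop: odd}, all flips act by $-1$ on the rank $3$ lattice $\Lambda^{g^2}$. Since $g$ is a product of two flips, it acts trivially there. By \eqref{eq: inv}, the $(-1)$-eigenspace of $g^3$ has dimension at least $4$. So $g$ has characteristic polynomial $\Phi_6^2\Phi_1^3$, contradicting Proposition \ref{prop: six}.

Suppose that $\langle g,\tau\rangle\cong D_m$ with $m\in\{4,8\}$. The central involution $z:=g^{m/2}$ is a square, so it has determinant $1$ and trace $-1$. Its $(-1)$-eigenspace has dimension $4$, and the flips have trace $0$ on it. By Proposition \ref{prop: Klein}, every flip has determinant $-1$, and hence trace $-3$. So the flips act by $-1$ on the rank $3$ lattice $\Lambda^z$, and $g$ acts trivially there. For $m=4$ this gives the representation in the statement.

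For $m=8$, the characteristic polynomial of $g$ is $\Phi_8\Phi_1^3$, and $\tr_3(g)=4$ by Proposition \ref{prop: trace}(2). The factors $\Phi_2$, $\Phi_4$ and $\Phi_8$ contribute at most $0$ to this trace. So $1$ has multiplicity at least $4$ on $H^3(X,\bQ)$, and $\Phi_8$ occurs there at most once. This contradicts Proposition \ref{prop: trace}(3). Hence $r\leq4$.

For $r=3$ the representation is given by Proposition \ref{prop: odd}. For $r=2$, Proposition \ref{prop: Klein} and \eqref{eq: inv} show that the three involutions have traces $-1,-3,-3$. Taking $g$ to be the first, we get the character of $W^{\oplus2}\oplus\sgn^{\oplus3}$. This representation has no invariants, so $b_2(X/G)=0$.
\end{proof}

\section{Geometrical realisations via bielliptic surfaces}\label{sec: geo}
We now realise the three cases of Theorem \ref{main}. The rotation below defines a bielliptic surface, as in \cite{OS11,BNWS11}, and the flips give this surface a real structure without real points. A free action on the abelian surface need not stay free on its Hilbert scheme, so we choose a fibre of the summation map which avoids all the fixed loci.

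\begin{theorem}\label{thm: existence}
Let $r\in\{2,3,4\}$, and suppose that $N=n+1$ is divisible by $2$ and by $r$. Then there is a generalised Kummer variety of complex dimension $2n$ with a hyperk\"ahler metric on which $D_r$ acts freely by isometries.
\end{theorem}
\begin{proof}
Put $\zeta:=e^{2\pi i/r}$ and $E:=\bC/\bZ[i]$. Put $F:=\bC/\bZ[i]$ if $r$ is even, and $F:=\bC/\bZ[\zeta]$ if $r=3$. On $A:=E\times F$ consider the maps
\[g(x,y)=\Bigl(x+\frac ir,\ \zeta y\Bigr),\qquad\tau(x,y)=\Bigl(\bar x+\frac12,\ -\bar y\Bigr).\]
They satisfy $g^r=\tau^2=1$ and $\tau g\tau=g^{-1}$. The resulting action of $D_r$ on $A$ is free: a nontrivial power of $g$ translates $x$, and a flip changes $\operatorname{Re}x\in\bR/\bZ$ by $\frac12$.

The group acts on the Hilbert scheme $A^{[N]}$, with the flips acting antiholomorphically. Let $\Sigma\colon A^{[N]}\to A$ be the summation map. Since $N$ annihilates the translation parts, $\Sigma$ is equivariant for the action of the linear parts on the target. Define $c=(c_1,c_2)\in A$ by
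\[
c_1=\begin{cases}i/2&\text{if }2r\mid N,\\0&\text{otherwise,}\end{cases}
\qquad
c_2=\begin{cases}(1+i)/2&\text{if $r$ is even},\\ i/\sqrt3&\text{if }r=3.\end{cases}
\]
The linear parts of $g$ and $\tau$ fix $c$, and $c_2\neq0$. So $D_r$ acts on $X:=\Sigma^{-1}(c)$, which is a translate of $K_n(A)$.

To see that this action is free, suppose that an element $\gamma$ of prime order $p$ fixes a point of $X$. The underlying cycle is a sum of $N/p$ orbits of $\langle\gamma\rangle$.

If $\gamma$ is a power of $g$, the sum of each orbit has $F$-component $0$. This contradicts $c_2\neq0$.

If $\gamma=g^k\tau$, the $E$-component of the sum of each orbit has imaginary part $k/r\in\bR/\bZ$. Hence
\[\operatorname{Im}c_1=\frac{Nk}{2r}\quad\text{in }\bR/\bZ.\]
If $2r\mid N$, this reads $\frac12=0$, which is false. Otherwise $r$ is even and $N/r$ is odd, and the equation says that $k$ is even. Then $\gamma$ is conjugate to $\tau$, so we may assume that $\gamma=\tau$. The $F$-component $y-\bar y$ of each orbit sum has real part $0\in\bR/\bZ$. This contradicts $\operatorname{Re}c_2=\frac12$. So the action is free.

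Finally, choose a K\"ahler form $\omega_0$ on $X$ and put $\omega:=\sum_{\gamma\in D_r}\sgn(\gamma)\gamma^*\omega_0$. This is a K\"ahler form with $\gamma^*\omega=\sgn(\gamma)\omega$. By Yau's theorem there is a Ricci-flat K\"ahler metric in the class of $\omega$, and by uniqueness it is $D_r$-invariant. Its holonomy group is $\Sp(n)$ by \cite{Bea83}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{prop: hol}, the group $G=\pi_1(M)$ is not cyclic. By Theorems \ref{thm: K3} and \ref{thm: Kum}, it is $D_r$ with $r\in\{2,3,4\}$. The same theorems show that $r=3$ requires $\Kum_n$ type, and that $b_2(M)=0$ in $\Kum_n$ type with $n>1$. By Proposition \ref{prop: hol}, the holonomy group is $\Sp(n)\cdot Q_{4r}$, and both $2$ and $r$ divide $n+1$. These are the conditions in the table.

Conversely, under these conditions Theorem \ref{thm: existence} gives a closed manifold $X/D_r$ with fundamental group $D_r$. By Proposition \ref{prop: hol}, its metric is not K\"ahler and its holonomy group is $\Sp(n)\cdot Q_{4r}$.
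\end{proof}

\end{document}
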